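\documentclass{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{redrule}[theorem]{Reduction Rule}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PPP}{\mathfrak{P}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\td}{\mathop{\mathbf{td}}}
\newcommand{\nab}{\mathbin{\triangledown}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Kernelization by Pruning Twins on Sparse Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{frontmatter}
\begin{abstract}
Gajarsk\'y et al.\ proved that problems with finite integer index on graphs of
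bounded treedepth have linear kernels, computable in linear time, on every class
of bounded expansion, when the parameter is the size of a modulator to
treedepth~$d$. We give a short proof of this meta-theorem that starts from the
definitions and relies on no outside theorem. The algorithm makes $d$ passes over
the graph, and each pass deletes surplus copies of small components formed by
vertices of low degree. It computes neither a modulator nor a decomposition. One
induction on treedepth bounds the size of the output. The same algorithm and the
same induction give the almost-linear kernels on nowhere dense classes.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

A \emph{kernelization} shrinks an instance, in polynomial time, to an equivalent
one whose size depends only on a parameter. On sparse graphs, many kernels of
linear size are explained by a few \emph{meta-theorems}. These rest on
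\emph{finite integer index} (FII)~\cite{BF01}. Informally, a problem has FII if a
part of the graph that is attached through few vertices can influence the answer
in only finitely many ways, up to a shift of the target value.

The linear kernel for \textsc{Dominating Set} on planar graphs~\cite{AFN04} led
to meta-theorems for graphs of bounded genus~\cite{BFLPST16}, for graphs
excluding a minor~\cite{FLST20}, and for graphs excluding a topological
minor~\cite{KLPRRSS16}. Gajarsk\'y, Hlin\v{e}n\'y, Obdr\v{z}\'alek, Ordyniak,
Reidl, Rossmanith, S\'anchez Villaamil and Sikdar~\cite{GHO17} reached the classes
of bounded expansion by taking as the parameter the number of vertices whose
removal leaves a graph of treedepth at most~$d$.

Their proof has four stages. It approximates a modulator, using low treedepth
colorings and Courcelle's theorem. It enlarges the modulator to a protrusion
decomposition by marking bags of path decompositions. It derives from a
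well-quasi-ordering theorem that each protrusion has a small equivalent induced
subgraph. Finally, it finds these subgraphs by dynamic programming over nice tree
decompositions. Later tools can stand in for individual stages, for instance the
projection closure of Drange et al.~\cite{DDF16} or the linear-time protrusion
replacement of Fomin et al.~\cite{FLMRS15}. These tools need proofs of their own,
and we know of no earlier argument that dispenses with all four stages.

\subsubsection*{Our contribution}
We prove the theorem of~\cite{GHO17} in full, including the linear running time
and the guarantee that the kernel is an induced subgraph. None of the four stages
is needed, because of three observations.
\begin{enumerate}
\item By FII and the pigeonhole principle, if many copies of one small graph are
attached to the same vertex set, then some copies can be deleted. This is our
only reduction rule.
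\item Many copies force their common neighbors to have high degree. So the copies
are components of the subgraph of low-degree vertices, and a graph search followed
by a radix sort finds them.
\item After $i$ such passes, \emph{every} vertex set $A$ of treedepth at most $i$
has only $\bigO(|N(A)|+1)$ vertices left. This statement can be proved by
induction on $i$, and the theorem is the case in which $A$ is the complement of
a modulator.
\end{enumerate}

Several ingredients have earlier sources. The greedy contraction in
Lemma~\ref{lem:cliques} is the idea behind \cite[Lemma~4.3]{GHO17}; we prove the
short form that we need. Deleting repeated subtrees from the bottom up is a
standard technique on graphs of bounded treedepth~\cite{NOdM12,GH15}, and
pigeonhole arguments of this kind have been used to shrink
protrusions~\cite{GPRTW21}. Closest to our algorithm, Bumpus et
al.~\cite[Section~5.1]{BDE26} obtain linear-time kernels for problems of bounded
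depth by removing twin subgraphs along a search tree. Reducing a graph without
first decomposing it goes back to Arnborg et al.~\cite{ACPS93}, and searching for
reductions among low-degree vertices appears in~\cite{BH98,BF01}. What we add is
the combination of the second and third observations, which shows that this
pruning alone gives a linear kernel with respect to an unknown modulator.

\subsubsection*{Organisation}
Section~\ref{sec:prelim} collects definitions. Section~\ref{sec:pruning}
describes one pass of the algorithm. Section~\ref{sec:kernels} proves the main
theorem and its extension to nowhere dense classes, and
Section~\ref{sec:conclusion} closes with some remarks.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $|G|$ is the number of vertices of $G$. For
$A\subseteq V(G)$, the set $N_G(A)$ consists of the vertices outside $A$ that
have a neighbor in $A$, and $N_G[A]=A\cup N_G(A)$. We omit the index when the
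graph is clear. Components are identified with their vertex sets, and connected
sets are nonempty. The empty set counts as a clique. Algorithms run on the usual
RAM and receive graphs as adjacency lists on the vertex set $\{1,\dots,|G|\}$.
As usual, a size bound $\bigO(|S|)$ allows a constant when $S=\emptyset$.

\subsection{Shallow minors and treedepth}

A graph $H$ is a \emph{depth-$r$ minor} of $G$ if there are disjoint \emph{branch
sets} $V_x\subseteq V(G)$, $x\in V(H)$, each inducing a graph of radius at
most~$r$, such that $G$ has an edge between $V_x$ and $V_y$ whenever
$xy\in E(H)$. We write $\K\nab r$ for the class of depth-$r$ minors of graphs
in~$\K$. It contains $\K$ and is closed under subgraphs.

\begin{definition}[Sparse classes~\cite{NOdM12}]
A class $\K$ has \emph{bounded expansion} if for every $r$ there is a $p$ such
that $|E(H)|\leq p|H|$ for all $H\in\K\nab r$. It is \emph{nowhere dense} if for
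every $r$ the graphs in $\K\nab r$ have cliques of bounded size.
\end{definition}

\noindent
Clearly, classes of bounded expansion are nowhere dense.

We use the recursive definition of the \emph{treedepth} $\td(G)$. Only the empty
graph has treedepth $0$. For $i\geq1$, we have $\td(G)\leq i$ if and only if
every component $C$ has a vertex $v$ with $\td(G[C\setminus\{v\}])\leq i-1$.
Removing a vertex cuts a path into at most two parts, so by induction every path
in a graph of treedepth at most $d$ has fewer than $2^d$ vertices. A
\emph{treedepth-$d$ modulator} of $G$ is a set $S$ with $\td(G-S)\leq d$.

\subsection{Graph problems and finite integer index}

A \emph{graph problem} $\Pi$ is an isomorphism-invariant set of pairs $(G,\xi)$
with $\xi\in\N=\{0,1,\dots\}$. In particular, $(G,\xi)\notin\Pi$ when $\xi<0$.
A \emph{$t$-boundaried graph} is a graph in which $t$ distinct vertices, the
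\emph{boundary}, carry the labels $1,\dots,t$. For two such graphs, $B\oplus F$
is obtained from their disjoint union by identifying equally labeled vertices
and merging parallel edges.

\begin{definition}[Finite integer index]
Two $t$-boundaried graphs $B_1,B_2$ are \emph{equivalent} for $\Pi$ if there is
an integer $\delta$ such that, for every $t$-boundaried graph $F$ and every
$\xi\in\Z$,\footnote{In~\cite{GHO17} the condition is written for nonnegative
$\xi$, and the offset changes sign when $B_1$ and $B_2$ are swapped. This gives
the condition whenever $\xi\geq0$ or $\xi+\delta\geq0$. In the remaining case
both sides are false.}
\[
 (B_1\oplus F,\xi)\in\Pi \iff (B_2\oplus F,\xi+\delta)\in\Pi .
\]
The problem has \emph{FII} in a class if, for each $t$, the $t$-boundaried graphs
from that class fall into finitely many equivalence classes.
\end{definition}

\noindent
As in~\cite{GHO17}, let $\PPP$ be the set of problems that have FII in the graphs
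of treedepth at most $p$, for every $p$. This includes all problems with FII on
general graphs.

\section{The Pruning Machinery}\label{sec:pruning}

Fix $\Pi\in\PPP$. Nothing in this section assumes sparsity. For a boundaried
graph $B$ and $j\geq1$, let $jB$ be the boundaried graph obtained by gluing $j$
copies of $B$ along their boundaries.

\begin{lemma}\label{lem:pump}
For every $t$-boundaried graph $B$ there are integers $m_B>\pi_B\geq1$ and
$\delta_B$ such that, for every $t$-boundaried graph $F$ and every $\xi\in\Z$,
\[
 (m_BB\oplus F,\ \xi)\in\Pi \iff
 \big((m_B-\pi_B)B\oplus F,\ \xi+\delta_B\big)\in\Pi .
\]
\end{lemma}
\begin{proof}
Removing the $t$ boundary vertices from $jB$ leaves components with at most
$|B|-t$ vertices, so $\td(jB)\leq|B|$ for all $j$. By FII, two members of the
sequence $B,2B,3B,\dots$ are equivalent.
\end{proof}

\begin{definition}[Pieces and twins]
Let $s\geq1$. An \emph{$s$-piece} of $G$ is a component $C$ of the subgraph
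induced by the vertices of degree at most $s$, such that $|N_G[C]|\leq s$.

List the vertices of $N(C)$ in increasing order, then those of $C$ in increasing
order, and rename them $1,2,\dots$ accordingly. The \emph{shape} of $C$ is the
graph on these numbers formed by the edges with at least one end in $C$, with
boundary $1,\dots,|N(C)|$. Pieces with the same neighborhood and the same shape
are \emph{twins}.
\end{definition}

\noindent
The set $\BB_s$ of possible shapes of $s$-pieces is finite. We will use only a
constant number of values of $s$, and the corresponding triples
$(m_B,\pi_B,\delta_B)$ are built into the algorithm. This finite table takes the
place of the finite set of representatives that is assumed to be given
in~\cite{GHO17}.

\begin{redrule}[Twin pruning]\label{rule}
Given $m_B$ twins of shape $B$, delete $\pi_B$ of them and add $\delta_B$
to~$\xi$.
\end{redrule}

\noindent
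An \emph{$s$-pass} determines the $s$-pieces of $G$ once, at its start, and then
applies Rule~\ref{rule} to these pieces for as long as possible.

\begin{lemma}\label{lem:pass}
For every $s$ there is a constant $b(s)$ with the following property. An $s$-pass
on $G$ takes time $\bigO(|G|+|E(G)|)$ and returns an induced subgraph $G'$ and a
total offset $\Delta$, with $|\Delta|=\bigO(|G|)$, such that
\begin{enumerate}
\item $(G,\xi)\in\Pi$ if and only if $(G',\xi+\Delta)\in\Pi$, for all $\xi\in\Z$;
\item for every $X\subseteq V(G)$, the connected sets $D$ of $G$ with $N_G(D)=X$
and $|N_G[D]|\leq s$ together contain at most $b(s)$ vertices of $G'$.
\end{enumerate}
\end{lemma}
\begin{proof}
A graph search finds all pieces. The sorted neighborhood and the shape of a piece
take constant time to compute, and they form a string of constant length over an
alphabet of size $\bigO(|G|)$. A radix sort therefore groups the pieces into twin
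classes in linear time. Each application of the rule takes constant time and
removes at least one vertex. This gives the running time and the bound on~$\Delta$.

Distinct pieces are disjoint and nonadjacent. Hence deleting some pieces does not
affect the edges incident with any other piece. When the rule is applied to $m_B$
twins with neighborhood $X$, the current graph is thus $m_BB\oplus F$, where $F$
is the current graph without these twins and has boundary $X$. Afterwards it is
$(m_B-\pi_B)B\oplus F$. So (1) follows from Lemma~\ref{lem:pump}.

The sets $D$ in (2) are components of $G-X$, so they are disjoint. If there are
at most $s$ of them, they contain at most $s^2$ vertices. Suppose there are more.
Then each vertex of $X$ has degree greater than $s$, since it has a neighbor in
every $D$. The vertices of each $D$ have degree less than $s$. Hence every $D$ is
an $s$-piece, and those of the same shape are twins. Fewer than $m_B$ of shape
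$B$ survive the pass. We may therefore take
$b(s)=s^2+s\sum_{B\in\BB_s}m_B$.
\end{proof}

\section{Linear Kernels on Graphs of Bounded Expansion}\label{sec:kernels}

We can now state and prove the main theorem of~\cite{GHO17}.

\begin{theorem}\label{thm:main}
Fix a class $\K$ of bounded expansion, a number $d\in\N$ and a problem
$\Pi\in\PPP$. Given $(G,\xi)\in\K\times\N$, one can compute in time
$\bigO(|G|+\log\xi)$ an instance $(G',\xi')$ such that
\begin{enumerate}
\item $(G,\xi)\in\Pi$ if and only if $(G',\xi')\in\Pi$;
\item $G'$ is an induced subgraph of $G$; and
\item $|G'|=\bigO(|S|)$, where $S$ is a minimum treedepth-$d$ modulator of $G$.
\end{enumerate}
\end{theorem}

\noindent
The two lemmas below need only that $\K$ is nowhere dense. Put $\HH=\K\nab2^d$.
Let $w$ be the largest size of a clique in a graph of $\HH$, and let $g(k)$ be
the largest number of cliques in a graph of $\HH$ with at most $k$ vertices.
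Define functions $f_i$ and constants $s_i$ by $f_0(k)=0$ and, for $1\leq i\leq d$,
\begin{equation}\label{eq:rec}
\begin{aligned}
 s_i&=f_{i-1}(w+1)+1+w,\\
 f_i(k)&=g(k)+f_{i-1}(g(k))+b(s_i)\,g(k).
\end{aligned}
\end{equation}
The functions $g$ and $f_i$ are nondecreasing. The algorithm is as follows.
\begin{quote}
Set $G_0=G$. For $i=1,\dots,d$, obtain $G_i$ from $G_{i-1}$ by an $s_i$-pass.
\end{quote}
All further constructions serve only the analysis.

\begin{lemma}\label{lem:cliques}
Let $G\in\K$ and $A\subseteq V(G)$ with $\td(G[A])\leq d$. There is a graph
$H\in\HH$ on the vertex set $N(A)$ such that $N(C)$ is a clique of $H$ for all
but at most $|E(H)|$ components $C$ of $G[A]$.
\end{lemma}
\begin{proof}
Start with the edgeless graph $H$ on $N(A)$ and branch sets $V_x=\{x\}$. Consider
the components $C$ one at a time. If $N(C)$ contains two vertices $x,y$ that are
not yet adjacent in $H$, add $C$ to $V_x$ and add the edge $xy$ to $H$. This
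happens $|E(H)|$ times, and in all other cases $N(C)$ is already a clique. Paths
in $G[A]$ have fewer than $2^d$ vertices, so each $G[V_x]$ has radius at most
$2^d$, with center $x$. Thus $H\in\HH$.
\end{proof}

\noindent
The next lemma is the heart of the proof. Its treedepth and neighborhoods refer
to the input graph $G$.

\begin{lemma}\label{lem:induction}
Let $G\in\K$ and $0\leq i\leq d$. Every set $A\subseteq V(G)$ with
$\td(G[A])\leq i$ satisfies
\[
 |A\cap V(G_i)|\leq f_i(|N_G(A)|).
\]
\end{lemma}
\begin{proof}
We use induction on $i$. For $i=0$ the set $A$ is empty. Let $i\geq1$, put
$k=|N_G(A)|$, and take $H$ from Lemma~\ref{lem:cliques}. In each component $C$ of
$G[A]$ choose a \emph{root} $v_C$ with $\td(G[C\setminus\{v_C\}])\leq i-1$. Call
$C$ \emph{ordinary} if $N_G(C)$ is a clique of $H$, and \emph{exceptional}
otherwise.

\smallskip
\emph{Exceptional components.} Let $R$ be the set of their roots and $A'$ the set
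of their other vertices. Then $\td(G[A'])\leq i-1$ and
$N_G(A')\subseteq N_G(A)\cup R$. Vertices and edges are cliques, so
\[
 |N_G(A)\cup R|\leq|H|+|E(H)|\leq g(k).
\]
By induction, applied to $A'$, the exceptional components contain at most
$g(k)+f_{i-1}(g(k))$ vertices of $G_{i-1}$, and hence at most that many of $G_i$.

\smallskip
\emph{Ordinary components.} Let $C$ be ordinary. Then $|N_G(C)|\leq w$, so
$C\setminus\{v_C\}$ has at most $w+1$ neighbors. By induction, applied to this
set, $C$ contains at most $f_{i-1}(w+1)+1$ vertices of $G_{i-1}$. Let $D$ be any
component of the subgraph induced by these remaining vertices. Then
$N_{G_{i-1}}(D)\subseteq N_G(C)$. Therefore
\[
 N_{G_{i-1}}(D)\text{ is a clique of }H
 \qquad\text{and}\qquad
 |N_{G_{i-1}}[D]|\leq s_i .
\]
Now apply Lemma~\ref{lem:pass}(2) to the $s_i$-pass on $G_{i-1}$. For each of the
at most $g(k)$ cliques $X$ of $H$, the sets $D$ with neighborhood $X$ together
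keep at most $b(s_i)$ vertices. So all ordinary components together contain at
most $b(s_i)\,g(k)$ vertices of $G_i$.

\smallskip
The two bounds add up to $f_i(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G'=G_d$, and let $\xi'$ be $\xi$ plus the offsets of the $d$ passes. Claims
(1) and (2) follow from Lemma~\ref{lem:pass}. Since $|E(G)|=\bigO(|G|)$, the
passes take time $\bigO(|G|)$. Their offsets are summed first and added to $\xi$
once, so the total time is $\bigO(|G|+\log\xi)$.

For (3), apply Lemma~\ref{lem:induction} to $A=V(G)\setminus S$. As
$N_G(A)\subseteq S$, we get
\begin{equation}\label{eq:size}
 |G_d|\leq|S|+f_d(|S|).
\end{equation}
By bounded expansion, there is a constant $q$ such that every nonempty graph in
$\HH$ has a vertex of degree at most $q$. This vertex lies in at most $2^q$
cliques. Removing it and repeating gives $g(k)\leq2^qk+1$.
By~\eqref{eq:rec}, each $f_i(k)$ is then $\bigO(k+1)$, which proves~(3).

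It remains to return a legal instance if $\xi'<0$. In that case
$(G,\xi)\notin\Pi$, and some application of Rule~\ref{rule} had $\delta_B<0$. Let
$Z$ be the union of the $m_B$ twins of that application and their neighborhood
$X$. Then $G[Z]=m_BB\oplus G[X]$ has constant size. By Lemma~\ref{lem:pump}, the
pair $(G[Z],0)$ has the same answer as a pair with second entry $\delta_B<0$, so
it is not in $\Pi$. We output $(G[Z],0)$ instead.
\end{proof}

\subsection{Extension to nowhere dense classes}

The second meta-theorem of~\cite{GHO17} needs only a different estimate for $g$.

\begin{theorem}\label{thm:nd}
If $\K$ is only assumed to be nowhere dense, then for every $\varepsilon>0$
Theorem~\ref{thm:main} holds with running time
$\bigO(|G|^{1+\varepsilon}+\log\xi)$ and with $|G'|=\bigO(|S|^{1+\varepsilon})$.
\end{theorem}

\noindent
Here we use one standard fact, which is also used in~\cite{GHO17}.

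\begin{proposition}[{\cite{NOdM11}; see \cite[Section~5.4]{NOdM12}}]\label{prop:nd}
If $\K$ is nowhere dense, then for all $r\in\N$ and $\alpha>0$ there is a $c$
such that $|E(H)|\leq c|H|^{1+\alpha}$ for every $H\in\K\nab r$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:nd}]
We run the same algorithm. Its running time follows from Lemma~\ref{lem:pass} and
Proposition~\ref{prop:nd}, and the bound~\eqref{eq:size} still holds. Fix
$\alpha>0$. Every nonempty graph in $\HH$ with at most $k$ vertices has a vertex
of degree at most $2ck^\alpha$. Cliques have at most $w$ vertices, so this vertex
lies in at most $(2ck^\alpha+1)^w$ of them. Removing it and repeating gives
$g(k)\leq k(2ck^\alpha+1)^w+1$. As $\alpha$ is arbitrary,
$g(k)=\bigO((k+1)^{1+\varepsilon})$ for every $\varepsilon>0$. This property is
preserved by sums, constant multiples and composition, so by~\eqref{eq:rec} it
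holds for $f_d$.
\end{proof}

\section{Conclusions and Further Research}\label{sec:conclusion}

Both meta-theorems of~\cite{GHO17} follow from $d$ passes of a single deletion
rule. The two hypotheses enter in separate places. Finite integer index is used
only in Lemma~\ref{lem:pump}, and only for the graphs $B,2B,3B,\dots$. The size
analysis uses sparsity only through the number and size of cliques in shallow
minors.

As in the original theorem, the algorithm depends on finitely many constants that
FII guarantees to exist but does not provide. Our thresholds $s_i$ also grow at
least exponentially from one pass to the next. It would be interesting to know
for which problems a coarser notion of twins gives small explicit constants while
keeping the algorithm this simple.

\end{document}
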